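\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eb}{\bar{\epsilon}}
\newcommand{\wb}{\bar{w}}

\begin{document}

\title{Wood compression with interacting annual rings: damage spreading, avalanches and the local strain at failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomography of compressed wood shows damage spreading over the annual rings, bursts of strain, and a nearly log-normal local strain. How the rings interact, and what the strain distribution becomes at failure, have remained open. We answer both questions in a three-dimensional elastoplastic laminate with Brownian collapse thresholds. Force balance makes any interaction between layers change sign, so the known exact solutions do not apply. We prove that the layer strains nevertheless lie between independent avalanche processes and the same processes at a shifted stress, with an explicit bound on the shift. With hardening, damage spreads for every elastic kernel and sample size. For stiff elasticity the strain jumps have exponent $3/2$, the rings set only their rates and cutoffs, and a nearly log-normal strain arises by addition. At zero hardening, for any stiffness, the probability that the local strain exceeds $s$ is asymptotic to a constant times $s^{-1/2}$.
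\end{abstract}

\maketitle

\section{Introduction}

Cellular solids under compression deform in bursts, and the bursts often end in a band of collapsed cells \cite{gibson,mayya}. In wood the positions of such bands are largely prescribed, because each annual ring contains a weak layer of earlywood.\\

M\"akinen \emph{et al.} \cite{wood15} found scale-free acoustic emission in compressed pine and conjectured that the rings affect only the event rate. Later tomography \cite{wood22} showed that damage spreads over the weak layers, that the local strain rate is most heterogeneous during global bursts, and that the local strain is close to log-normal. This distribution was attributed to independent collapses that combine multiplicatively, by analogy with metals \cite{tang}. That study left open both the interaction between rings and the strain distribution near failure, where increments become correlated.\\

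The closest exact theory is the Brownian force model \cite{dlw,ldw}. Its center of mass follows the process of Alessandro, Beatrice, Bertotti and Montorsi (ABBM) \cite{abbm}, which has also been used to describe deformation bands \cite{plc}. Thiery, Le Doussal and Wiese \cite{tlw} obtained the joint law of all its local jumps. These solutions rest on the no-passing property \cite{middleton}, which requires that motion at one site never unloads another. We will see that this condition excludes every elastic interaction between rings. Kernels of both signs are familiar in amorphous plasticity, where their zero modes were identified as the cause of banding \cite{tyukodi}, but they have been treated mainly by simulation and mean-field approximations \cite{nicolas}.\\

The aim here is to obtain exact results with the full interaction retained. We replace no-passing by an energy inequality and use it to prove four theorems, on the interaction of rings, damage spreading, avalanches and failure. They are statements about a model, and no new measurements or simulations are reported.

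\section{Methods}

The sample is a laterally periodic elastic laminate under a compressive stress $\sigma$ along its normal $z$. The moduli are positive definite, may be anisotropic, and depend arbitrarily on $z$. We divide the sample into $J$ layers of $N$ equal voxels, so that a ring may contain many layers. Throughout, $n$ is the layer of voxel $i$. A bar denotes a layer average, $\langle\cdot\rangle$ a volume average and $\E$ a disorder average, and $x^+=\max(x,0)$.

Voxel $i$ carries an irreversible compaction $\epsilon_i\ge0$ along $z$. The residual stresses store an energy $\frac12\epsilon\cdot K\epsilon$, in units of the voxel volume, where $K$ is symmetric and positive semidefinite. The mean compressive stress in the voxel is $\sigma-(K\epsilon)_i$. The stored energy vanishes exactly when the compaction is a compatible strain. Compatibility requires $\partial_x^2\epsilon=\partial_y^2\epsilon=\partial_x\partial_y\epsilon=0$, and hence
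\begin{equation}\label{null}
K\epsilon=0\iff\epsilon\text{ is constant in each layer.}
\end{equation}
We assume nothing else about $K$.

By Eq.~\eqref{null}, the sum of $K_{ij}$ over the voxels $j$ of any one layer is zero. A collapse that loads part of another layer must therefore unload a different part of it. This is why no-passing fails.\\

The collapse threshold of voxel $i$ is $\sigma_n+h_n\epsilon_i+W_i(\epsilon_i)$. The $W_i$ are independent Brownian motions with $\E W_i(s)^2=2D_ns$. The rings enter through arbitrary profiles of the strength $\sigma_n\ge0$, the hardening modulus $h_n\ge0$ and the disorder $D_n>0$. Put $H=\mathrm{diag}(h_n)$, $M=K+H$ and $w_i=W_i(\epsilon_i)$. Starting from $\epsilon=0$ at $\sigma=0$, a voxel flows when its overstress is positive:
\begin{equation}\label{flow}
\dot\epsilon_i=f_i^+,\qquad f_i=\sigma-\sigma_n-(M\epsilon)_i-w_i .
\end{equation}
As in the Brownian force model, we define the dynamics by its It\^o form. At fixed $\sigma$ this is
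\begin{equation}
\dd f_i=-(Mf^+)_i\,\dd t-\dd w_i,\quad \dd w_i=\sqrt{2D_nf_i^+}\,\dd\beta_i ,
\end{equation}
with independent standard Brownian motions $\beta_i$. The drift is Lipschitz and the noise is diagonal and H\"older-$1/2$, so there is a unique global solution \cite{yw}. The $w_i$ are orthogonal continuous local martingales with quadratic variations $2D_n\epsilon_i$.

Loading is quasistatic. The stress is raised in finitely many prescribed steps, as small as desired, and after each step we let $t\to\infty$. If the total strain $S=\sum_n\eb_n$ stays finite, then $w$ and $f$ converge, and the limit is a state of rest with all $f_i\le0$. Mapping each relaxation to a unit time interval gives a single process. The estimates below hold during a relaxation once the preceding ones are finite, so finiteness follows by induction from Eq.~\eqref{total} and, if some $h_n=0$, from Eq.~\eqref{first}.\\

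We next construct the comparison processes. Let $a_n=D_n/N$. The averages $\wb_n$ are orthogonal, with quadratic variations $2a_n\eb_n$. Knight's theorem states that orthogonal continuous local martingales are independent Brownian motions evaluated at their quadratic variations, possibly on an enlarged probability space \cite{ry}. Thus $\wb_n=b_n(\eb_n)$ with independent Brownian motions $b_n$ of variance $2a_ns$. Define
\begin{equation}
T_n(u)=\inf\{s\ge0:\ h_ns+b_n(s)>u\}.
\end{equation}
The $T_n$ are independent quasistatic ABBM processes \cite{abbm,tlw}. Each has stationary independent increments in $u$, and $T_n(u)$ has the inverse Gaussian density
\begin{equation}\label{ig}
p_u(s)=\frac{u}{\sqrt{4\pi a_ns^3}}\exp\left[-\frac{(u-h_ns)^2}{4a_ns}\right],
\end{equation}
with mean $u/h_n$ and variance $2a_nu/h_n^3$. At fixed $u$ it almost surely equals the first $s$ at which the level $u$ is reached.

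The load on a layer and its stress gap are
\begin{equation}
u_n=(\sigma-\sigma_n)^+,\qquad x_n=h_n\eb_n+\wb_n-u_n .
\end{equation}
Equation~\eqref{null} gives $x_n\le-\bar f_n$, with equality when $\sigma\ge\sigma_n$. The gap starts at zero and can jump only downward. Its running maximum is denoted by $X_n$.

Let $\Pi$ subtract from a field its layer averages. The matrix $M$ commutes with $\Pi$ and is positive definite on its range. Let $G$ be the inverse on that range, extended by zero, so that $GM=\Pi$. Set
\begin{equation}\label{gamma}
\gamma=\max_iD_nG_{ii}\le\max_nD_n/k_1,
\end{equation}
where $k_1$ is the smallest nonzero eigenvalue of $K$. For $N=1$ we have $\gamma=0$. Finally, let $S_0$ be the sum of $\eb_n$ over the layers with $h_n=0$.\\

The following lemma replaces no-passing. It uses a quadratic stress energy, in the spirit of Melan's shakedown argument \cite{melan}. Constants $C$ may depend on the model and the final stress, but not on the steps or on stopping times.

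\begin{lemma}
Evaluate all quantities at a stopping time $\tau$, and put $L=\frac12f\cdot Gf$,
\[
I_n=\E\int_0^\tau x_n^+\dd\eb_n,\qquad R=\sum_iD_nG_{ii}\,\E\epsilon_i .
\]
Then, for all $x>0$,
\begin{gather}
\E L+N\sum_nI_n\le R\le N\gamma\,\E S,\label{energy}\\
\frac{x^3}{6a_n+2h_nx}\,\Prob(X_n>x)\le I_n,\label{gap}\\
\E\,\Pi\epsilon\cdot M\Pi\epsilon\le4\E L+4R,\label{plane}\\
\E S\le C(1+\E S_0).\label{total}
\end{gather}
\end{lemma}

\begin{proof}
We may stop the process so that it is bounded. The general case follows by Fatou's lemma and monotone convergence.

Let $y=\Pi f=-\Pi(M\epsilon+w)$. Load steps do not change $y$, and $L=\frac12y\cdot Gy$. It\^o's formula gives
\[
\dd L=-y\cdot\dd\epsilon+\sum_iD_nG_{ii}\,\dd\epsilon_i-Gy\cdot\dd w .
\]
In each layer,
\begin{equation}\label{key}
\sum_{i\in n}(f_i-\bar f_n)f_i^+\ \ge\ x_n^+\sum_{i\in n}f_i^+ .
\end{equation}
If $\bar f_n\le0$, this follows from $f_if_i^+\ge0$ and $x_n^+\le-\bar f_n$. If $\bar f_n>0$, the right side is zero and the left side equals $\sum(f_i-\bar f_n)(f_i^+-\bar f_n)$, whose terms are nonnegative. Hence $y\cdot\dd\epsilon\ge N\sum_nx_n^+\dd\eb_n$. Taking expectations proves Eq.~\eqref{energy}.

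Define $F(x)=0$ for $x\le0$ and otherwise
\[
F(x)=\frac{x^3}{2a_n}\int_0^1(1-r)^2e^{-h_nxr/a_n}\,\dd r .
\]
This function is $C^2$ and nondecreasing. Integration by parts gives $a_nF'+h_nF=(x^+)^2/2$, so that $a_nF''+h_nF'=x^+$. Load steps can only lower $F(x_n)$, and It\^o's formula yields
\begin{equation}\label{F}
\E F(x_n)\le I_n .
\end{equation}
Since $F/x^3$ is nonincreasing, $F'\le3F/x$, and therefore $F(x)\ge x^3/(6a_n+2h_nx)$. Stopping when $x_n$ first reaches $x$ proves Eq.~\eqref{gap}.

Next, $\Pi\epsilon=-G(y+w)$ implies $\Pi\epsilon\cdot M\Pi\epsilon\le4L+2w\cdot Gw$. Orthogonality gives $\E\,w\cdot Gw=2R$, which proves Eq.~\eqref{plane}.

If $h_n>0$, the lower bound on $F$ gives $x\le1+C\sqrt{F(x)}$. From $\E\wb_n=0$ and Eqs.~\eqref{energy} and \eqref{F} we obtain $h_n\E\eb_n\le C(1+\sqrt{\E S})$. Thus $\E S\le\E S_0+C(1+\sqrt{\E S})$, which implies Eq.~\eqref{total}.
\end{proof}

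\section{Results}

All statements in this section refer to the state of rest after a load step. The first one bounds what the rings can do to each other.

\begin{theorem}[Interaction of rings]\label{t1}
Almost surely, for all layers and all steps,
\begin{equation}\label{sandwich}
T_n(u_n)\le\eb_n\le T_n(u_n+X_n).
\end{equation}
For every $x>0$ the stress shifts satisfy
\begin{equation}\label{shift}
\frac1J\sum_n\frac{x^3\,\Prob(X_n>x)}{6a_n+2h_nx}\le\gamma\,\E\langle\epsilon\rangle .
\end{equation}
\end{theorem}

\begin{proof}
If $u_n=0$, the lower bound is trivial. Otherwise $x_n=-\bar f_n\ge0$ at rest, so $h_ns+b_n(s)$ has reached $u_n$ by $s=\eb_n$. Every $s\le\eb_n$ was the layer strain at some earlier time, when the load was no larger. Hence $h_ns+b_n(s)\le u_n+X_n$ for all such $s$, which gives the upper bound. Equation~\eqref{shift} combines Eqs.~\eqref{energy} and \eqref{gap}.
\end{proof}

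The joint law of the $T_n$ does not involve $K$. A ring can thus shield individual voxels of another ring, but no layer falls behind its independent avalanche process.\\

We now turn to localization. Suppose that all $h_n>0$. Without disorder the strain profile would be $e_n=u_n/h_n$. Assume that its mean $m=\langle e\rangle$ is positive. Following Ref.~\cite{wood22}, let $\eta$ be the standard deviation of $\eb_n$ over the layers divided by their mean, and let $\eta_0$ be the same ratio for $e_n$. Since $M\ge H$, we have $G_{ii}\le(1-1/N)/h_n$ and
\begin{equation}
\Gamma:=\max_i\left(D_nG_{ii}+\frac{a_n}{h_n}\right)\le\max_n\frac{D_n}{h_n}.
\end{equation}
The strain scale $\ell=8\Gamma/\min_nh_n$ is therefore bounded independently of $K$ and of the sample size.

\begin{theorem}[Damage spreading]\label{t2}
Every layer has $\E\eb_n\ge e_n$, and
\begin{gather}
\E\langle h(\epsilon-e)^2\rangle\le8\Gamma\,\E\langle\epsilon\rangle,\label{var}\\
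\E|\arctan\eta-\arctan\eta_0|\le\frac\pi2\left(\sqrt{\frac\ell m}+\frac\ell m\right).\label{eta}
\end{gather}
If $\sigma_n<\sigma_k$ implies $h_n\le h_k$, then $\eta_0$ is nonincreasing in $\sigma$.
\end{theorem}

\begin{proof}
The first claim is the mean of the lower bound in Eq.~\eqref{sandwich}. Next,
\[
h_n|\eb_n-e_n|=|x_n-\wb_n|\le x_n^++|\wb_n| .
\]
Indeed $x_n\ge0$ when $u_n>0$, while $x_n-\wb_n\ge0$ when $u_n=0$. It\^o's formula for $(x_n^+)^2$ gives $\E(x_n^+)^2\le2h_nI_n+2a_n\E\eb_n$. Also $\E\wb_n^2=2a_n\E\eb_n$, so
\[
h_n\E(\eb_n-e_n)^2\le4I_n+8(a_n/h_n)\E\eb_n .
\]
Multiply by $N$, sum over layers, and add Eq.~\eqref{plane}. Using $M\ge H$ and Eq.~\eqref{energy}, we find
\[
\E\sum_ih_n(\epsilon_i-e_n)^2\le8R+8\sum_i(a_n/h_n)\E\epsilon_i ,
\]
which proves Eq.~\eqref{var}.

For $\Delta^2=\E\langle(\epsilon-e)^2\rangle$ this implies $\Delta^2\le\ell(m+\Delta)$, so $\Delta\le\ell+\sqrt{\ell m}$. Now $\arctan\eta$ is the angle between the vector $(\eb_n)$ and the constant vector. The angle between the nonnegative vectors $(\eb_n)$ and $(e_n)$ is at most $\pi/2$ times its sine, and that sine is at most $\langle(\epsilon-e)^2\rangle^{1/2}/m$. The triangle inequality for angles gives Eq.~\eqref{eta}.

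Finally, $1+\eta_0^2=J\sum e_n^2/(\sum e_n)^2$ is continuous in $\sigma$. With sums over yielded layers,
\[
\frac{\dd\ln(1+\eta_0^2)}{\dd\sigma}
=\frac{\sum_{n,k}e_ne_k(e_n-e_k)(u_n^{-1}-u_k^{-1})}{\sum_ne_n\sum_ne_n^2}.
\]
By hypothesis $u_n>u_k$ implies $e_n>e_k$, so no term is positive.
\end{proof}

The last hypothesis holds if strength and hardening both increase with the local density. When a further layer $k$ yields, the derivative above drops by $2/(h_k\sum_ne_n)$. This agrees qualitatively with the decline of $\eta$ in Ref.~\cite{wood22} and with its dips when damage enters a new ring. Equation~\eqref{eta} leaves room for an initial stage of localization at $m\lesssim\ell$. The constant 8 in Eq.~\eqref{var} cannot be lowered below 2, the value attained by identical layers with $N=1$.\\

The avalanche statistics become exact when the elastic moduli are large compared with the hardening. We replace $K$ by $\kappa K$ and let $\kappa\to\infty$ at fixed $N$ and $J$. The couplings between layers grow along with those inside a layer.

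\begin{theorem}[Avalanches and log-normality]\label{t3}
Let all $h_n>0$. As $\kappa\to\infty$, we have $X_n=O(\kappa^{-1/3})$ and $\epsilon_i-T_n(u_n)\to0$ in probability, uniformly in the choice of steps. For $u_n>0$, put $v=2a_n/(h_nu_n)$, the squared coefficient of variation of $T_n(u_n)$. The limiting law of $\epsilon_i$ lies within total variation distance
\begin{equation}\label{tv}
1-e^{-v/8}
\end{equation}
of a log-normal law.
\end{theorem}

\begin{proof}
The bound on $\Delta$ above shows that $\E S$ is bounded uniformly in $\kappa$. Since $\gamma=O(1/\kappa)$, Eq.~\eqref{shift} gives the order of $X_n$. For $x,\delta>0$, Eq.~\eqref{sandwich} and stationarity of increments give
\[
\Prob(\eb_n-T_n(u_n)>\delta)\le\Prob(X_n>x)+\Prob(T_n(x)>\delta).
\]
The right side vanishes when $\kappa\to\infty$ and then $x\to0$. Equations~\eqref{energy} and \eqref{plane} give $\E|\Pi\epsilon|^2=O(\kappa^{-2})$, which transfers the limit to each voxel.

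By Eq.~\eqref{ig}, $\zeta=\ln(T_n(u_n)/e_n)$ has density
\[
q(\zeta)=(2\pi v)^{-1/2}\exp[-\zeta/2-(\cosh\zeta-1)/v].
\]
Let $g$ be the normal density with mean $-v/2$ and variance $v$. Then
\[
q/g=\exp[v/8-(\cosh\zeta-1-\zeta^2/2)/v]\le e^{v/8}.
\]
Hence $\int\min(q,g)\ge e^{-v/8}$, which is Eq.~\eqref{tv}.
\end{proof}

The limiting process grows by jumps. Their number per unit stress and unit size is the sum of $\lim_{u\to0}p_u(s)/u$ over the yielded layers,
\begin{equation}
\rho(s,\sigma)=s^{-3/2}\sum_{n:\,\sigma_n<\sigma}\frac{e^{-h_n^2s/4a_n}}{\sqrt{4\pi a_n}} .
\end{equation}
Well below the cutoffs $4a_n/h_n^2$, the rings and the load enter only through a prefactor. For strain jumps in this limit, that is the conjecture of Ref.~\cite{wood15}.

Theorem~\ref{t3} also carries a known formula over to interacting rings. Let $J'\ge2$ yielded layers with common $h$ and $a$ gain a total strain $s$ in a step $\Delta\sigma$. Equation~(41) of Ref.~\cite{tlw}, at zero coupling, gives the mean squared share of one layer as $1/J'-(J'-1)\psi/J'^2$, where
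\[
\psi=\sqrt\pi\,\xi e^{\xi^2}\mathrm{erfc}\,\xi=\int_0^\infty e^{-r-r^2/4\xi^2}\dd r
\]
and $\xi=J'\Delta\sigma/\sqrt{4as}$. The variance of the increments over these layers, divided by their squared mean, thus has conditional expectation $(J'-1)(1-\psi)$. It increases with $s$ from $0$ to $J'-1$, which is the trend seen in Fig.~4 of Ref.~\cite{wood22}. Equal collapses placed independently among the layers would instead give $J'-1$ divided by their number, which decreases with $s$.

The resemblance between inverse Gaussian and log-normal laws is well known in statistics \cite{cf}. Here it shows that a log-normal fit requires neither multiplicative growth nor spatially independent collapses. At a coefficient of variation of $1/2$, Eq.~\eqref{tv} limits the error in any probability to $0.031$. The agreement is specific to the exponent $3/2$. A Poisson sum of jumps with intensity $s^{-\alpha}e^{-s/s_c}$, $\alpha<2$, has cumulant ratio $c_1c_3/c_2^2=(3-\alpha)/(2-\alpha)$. A narrow log-normal has a ratio tending to 3, which requires $\alpha=3/2$.\\

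Lastly we consider failure, by which we mean that one or more layers have no hardening. The stiffness is now finite and arbitrary, so the correlations between increments are fully retained.

\begin{theorem}[Local strain at failure]\label{t4}
Let $h_n=0$ and $\sigma>\sigma_n$, with arbitrary $h_k\ge0$ in the other layers. The strain is almost surely finite, $0\le\E x_n<\infty$, and every voxel of layer $n$ satisfies
\begin{equation}\label{tail}
\Prob(\epsilon_i>s)\sim\frac{\sigma-\sigma_n+\E x_n}{\sqrt{\pi a_ns}},\qquad s\to\infty .
\end{equation}
\end{theorem}

\begin{proof}
We first show that the maximal gap has a finite mean. For $s\ge1$, let $\tau_s$ be the first time that $S_0$ reaches $s$, or the end of loading if it does not. Put $\mu(s)=1+\E S_0(\tau_s)$, and let $X(s)$ be the largest $X_k(\tau_s)$ among layers with $h_k=0$. The lemma gives $\Prob(X(s)>x)\le C\mu(s)/x^3$. For any event $A$, integrating the smaller of this bound and $\Prob(A)$ yields
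\begin{equation}\label{one}
\E[X(s)\mathbf 1_A]\le C\mu(s)^{1/3}\Prob(A)^{2/3}.
\end{equation}

If $h_k=0$, the martingale $\wb_k$ stopped at $\tau_s$ has mean zero and is at most $u_k+X(s)$. Hence $B:=\E|\wb_k(\tau_s)|\le2(u_k+\E X(s))$. By Doob's inequality, its modulus reaches a level $\lambda$ with probability at most $B/\lambda$. If it is also stopped at that level, its second moment is at most $\lambda B$. Markov's inequality for the quadratic variation then gives
\[
\Prob(\eb_k(\tau_s)>r)\le\frac B\lambda+\frac{\lambda B}{2a_kr}.
\]
Take $\lambda=\sqrt{2a_kr}$, integrate over $0<r<s$ and sum over these layers. The result is
\begin{equation}\label{two}
\mu(s)\le C\sqrt s\,(1+\E X(s)).
\end{equation}
Equation~\eqref{one} with $\Prob(A)=1$ turns this into $\mu\le C\sqrt s\,\mu^{1/3}$. Therefore
\begin{equation}\label{first}
\mu(s)\le Cs^{3/4},\qquad\Prob(S_0\ge s)\le\mu(s)/s\to0 .
\end{equation}
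So $S_0$ is finite, and Eq.~\eqref{total} at $\tau_s$ shows that $S$ is finite too.

We have $X(2s)=X(s)$ unless $S_0\ge s$. Applying Eq.~\eqref{one} to that event gives
\begin{equation}\label{three}
\E X(2s)\le\E X(s)+C\mu(2s)s^{-2/3}.
\end{equation}
Summing over powers of two with Eq.~\eqref{first} gives $\E X(s)\le Cs^{1/12}$. Equation~\eqref{two} then improves to $\mu(s)\le Cs^{7/12}$. The increments in Eq.~\eqref{three} are now $O(s^{-1/12})$ and summable. Consequently
\begin{equation}\label{four}
\E X_n<\infty,\qquad\mu(s)\le C\sqrt s .
\end{equation}

We next find the tail of $\eb_n$. This step is a case of the tail theorems for quadratic variations in Refs.~\cite{ely,takaoka}, and we include a short derivation. At rest $\wb_n=u_n+x_n>0$, and we denote its mean by $c$. Let $\Lambda$ be the local time of $\wb_n$ at zero, so that $|\wb_n|-\Lambda$ is a local martingale. The integrable variable $u_n+X_n$ dominates $\wb_n^+$ at all times. Thus
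\[
\E\Lambda=\lim_{s\to\infty}\E|\wb_n(\tau_s)|=2\lim_{s\to\infty}\E\wb_n^+(\tau_s)=2c .
\]
The It\^o--Tanaka formula, applied to the bounded process $U=\exp(-\lambda|\wb_n|-a_n\lambda^2\eb_n)$, gives
\[
\frac{1-\E U}{\lambda}=\E\int e^{-a_n\lambda^2\eb_n}\dd\Lambda\ \to\ 2c\qquad(\lambda\downarrow0).
\]
By dominated convergence, $\lambda^{-1}\E[e^{-a_n\lambda^2\eb_n}-U]\to c$. Subtracting, we obtain $1-\E e^{-p\eb_n}\sim c\sqrt{p/a_n}$ as $p\downarrow0$. Karamata's Tauberian theorem \cite{feller} converts this to $\Prob(\eb_n>s)\sim c/\sqrt{\pi a_ns}$.

It remains to pass to one voxel. The lemma gives $\E|\Pi\epsilon|^2\le C\mu(s^2)$ at time $\tau_{s^2}$. With Eq.~\eqref{four},
\begin{align*}
\Prob(|\epsilon_i-\eb_n|>s^{7/8})&\le\Prob(S_0\ge s^2)+C\mu(s^2)s^{-7/4}\\
&=O(s^{-3/4}).
\end{align*}
This is $o(s^{-1/2})$, and shifting $s$ by $s^{7/8}$ does not change the asymptotic tail of $\eb_n$. Equation~\eqref{tail} follows.
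\end{proof}

At failure the local strain has an infinite mean, so no log-normal describes its tail. The interaction between rings can only increase the amplitude of the tail, through $\E x_n$. It cannot change the exponent.

\section{Conclusions}

We have analyzed a layered solid whose layers interact through an arbitrary elastic kernel allowed by force balance. Each layer keeps up with an independent avalanche process, and an energy inequality limits how far it can run ahead. Hardening then confines the strain to the profile set by the rings, up to fluctuations that grow at most as the square root of the strain. For stiff elasticity, scale-free jumps, heterogeneous bursts and a nearly log-normal strain follow together. At failure the log-normal description gives way to the tail in Eq.~\eqref{tail}.\\

The model assumes linear elasticity, quasistatic loading and Brownian thresholds, and the exponents rely on the last assumption. It omits densification, so it applies only until the first voxel is fully compacted, and a real tail is truncated. Theorem~\ref{t3} is not uniform in $N$ and suppresses the hot spots within a layer. At finite stiffness we bound their strain variance but do not determine their full distribution. A histogram pooled over unlike layers is also a mixture of the single-voxel laws derived here, and we do not derive the acoustic energy exponent.\\

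Tomography can test the mechanism by sorting strains according to their position within a ring. Where the inverse Gaussian law applies, the variance of the layer strain across equivalent layers is proportional to its mean, and $c_1c_3/c_2^2=3$ at every load. The relative width then shrinks during compaction, whereas a product of independent factors can only broaden.

\end{document}
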